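# Eigenphase preserving SUSY transformations for any number of channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct and classify eigenphase preserving supersymmetric (SUSY) transformations of every order for the radial Schrödinger equation with equal thresholds. The number of channels may be even or odd, the partial waves are arbitrary, and a Coulomb term is allowed. We give necessary and sufficient conditions for the new potential to have the prescribed scattering matrix and to be short-range, and we determine its bound states. Any continuous mixing can be approximated on a bounded energy interval and reproduced exactly at finitely many energies, with all eigenphase shifts unchanged. An example shows that our condition at the origin cannot be dropped, even for two channels.

## 1. Introduction

This paper concerns coupled-channel inverse scattering by means of SUSY transformations. Our aim is to change the eigenvectors of an $N\times N$ scattering matrix in a prescribed way while keeping its eigenvalues.

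Coupled-channel inversion was first carried out with the Gelfand–Levitan and Marchenko equations [1, 2]. The SUSY approach, reviewed in [3], replaces them by differential operators. Pupasov, Samsonov, Sparenberg and Baye [4] found a second-order transformation which, for two partial waves of equal parity, preserves the eigenphase shifts and adds $\pm\arctan(k^2/2\chi^2)$ to the mixing angle. They asked about its effect on bound states, its extension to any number of channels, the existence of other such transformations, and the Coulomb case.

The same authors later allowed general complex factorization energies and fitted neutron–proton data, including the deuteron asymptotic normalization [5]. Pupasov-Maksimov [6] extended the construction to even $N$. He also showed that second-order transformations of this kind do not exist for odd $N$. For two waves of opposite parity, a first-order transformation which preserves the eigenphases but adds a bound state appears in [7]. None of [3–7] treats the Coulomb interaction.

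We answer the four questions of [4]. Theorem 1 constructs a transformation from a matrix polynomial describing the desired rotation, and Theorem 2 is its converse. Theorem 3 shows that these transformations can fit any mixing. In particular, the obstruction for odd $N$ disappears at order four. Theorem 1 contains one rank condition, which is absent from [4, 6]. Proposition 1 shows that without it there may be no potential at all with the required scattering matrix.

Several ingredients are borrowed. Taking half of the factorization solutions regular and half decaying is the idea of [4, 6]. Matrix intertwining operators with a given kernel are studied in [8]. The factorization in Lemma 2 is a matrix form of the Heinz–Rellich theorem [9], and our positivity assumption is analogous to the Krein–Adler condition [10]. Cancelling the poles of a rational matrix is the principle of the dressing method [11].

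Section 2 collects the required scattering theory. Section 3 contains the theorems, and section 4 the examples.

## 2. Multichannel scattering with equal thresholds

Fix $N\ge2$, a real $Z$, and $l=\mathrm{diag}(l_1,\dots,l_N)$ with integers $l_j\ge0$. Put
$$H=-\frac{d^2}{dr^2}+V(r),\qquad V_c=\frac Zr+\frac{\Lambda}{r^2},\qquad \Lambda=l(l+1),$$
and let $H_c$ be the Hamiltonian with potential $V_c$. The class $\mathcal V$ consists of the smooth real symmetric $V$ on $(0,\infty)$ such that
$$V=\nu(\nu+1)r^{-2}+O(r^{\varepsilon-2})\quad(r\to0),\qquad V=V_c+O(r^{-3})\quad(r\to\infty).$$
Here $0<\varepsilon<1$, and $\nu$ is a real symmetric matrix with integer eigenvalues $\nu_j\ge0$ and eigenvectors $e_j$. We write $\mu=\min\nu_j$. We call $V$ *short-range* if $V-V_c$ decays exponentially.

By Hardy's inequality, the form of $H$ on the Sobolev space $H^1_0$ defines a semibounded self-adjoint operator. Its spectrum consists of $[0,\infty)$ and of negative eigenvalues which can accumulate only at $0$.

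We use the Wronskian $W[x,y]=x^Ty'-x'^Ty$ and the quasi-derivatives
$$y^{[2m]}=(-H)^my,\qquad y^{[2m+1]}=\big((-H)^my\big)'.$$
Let $\mathcal G$ be the space of vector functions annihilated by some nonzero polynomial in the differential expression $H$. Call $y\in\mathcal G$ *regular* if $H^my\to0$ at the origin for all $m\ge0$. The regular functions form a space $\mathcal R$. Put $\hat H=-d^2/dr^2+\nu(\nu+1)r^{-2}$.

**Lemma 1.** *Let $q$ be a nonzero polynomial.*

*(a) Each nonzero $y\in\mathcal G$ has a leading term $\hat y=r^sv$, with $v\ne0$ and integer $s=\operatorname{ord}y$, such that $y^{[n]}=\hat y^{[n]}+O(r^{s-n+\varepsilon})$ for all $n$. Here $\hat y^{[n]}$ is formed with $\hat H$. The leading terms of a finite-dimensional space $K\subset\mathcal G$ span a space $\hat K$ of the same dimension. If $K=\ker q(H)$, then $\hat K=\ker\hat H^{\deg q}$.*

*(b) For nonzero $z\in\mathcal R$ there is $y\in\mathcal R$ with $q(H)y=z$ and $\operatorname{ord}y=\operatorname{ord}z+2\deg q$. Moreover, $\dim(\mathcal R\cap\ker q(H))=N\deg q$.*

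*(c) Let $\mathcal R^s=\{y\in\mathcal R:y=O(r^s)\}$ and $J^s=\mathcal R/\mathcal R^s$. Then*
$$\dim J^s=\#\{(j,m):m\ge0,\ \nu_j+1+2m<s\}.$$

*(d) Locally in $E$, the regular solutions of $Hy=Ey$ have a holomorphic basis. For every $s$, each basis element equals $\sum c_i(E)y_i+O(r^s)$, locally uniformly in $E$, with fixed $y_i\in\mathcal R$ and holomorphic $c_i$.*

*Proof.* (a) For $\Xi=(r^ny^{[n]})_{n<2\deg q}$, the equation $q(H)y=0$ reads
$$r\Xi'=(B+O(r^\varepsilon))\Xi,\tag{1}$$
where the constant matrix $B$ corresponds to $\hat H^{\deg q}y=0$. The latter equation has the basis
$$r^{\nu_j+1+2m}e_j,\qquad r^{-\nu_j+2m}e_j\qquad(0\le m<\deg q).\tag{2}$$
Thus $B$ is diagonalizable with integer eigenvalues. For each eigenvector $\xi$ with eigenvalue $s$, (1) has a solution $r^s(\xi+O(r^\varepsilon))$.

This is Levinson's construction [12, ch. 3]. In the variation of constants formula, integrate from $0$ for eigenvalues $\le s$, and from a small $r_0$ for the others. One obtains a contraction in the norm $\sup r^{-s-\varepsilon}|\cdot|$, holomorphic in the coefficients of a monic $q$. These solutions form a basis. Replacing $q(E)$ by $E^mq(E)$ covers all $n$.

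(b) Choose a solution of $(H-E)y=z$ of maximal order. Then $\hat H\hat y\neq0$, since otherwise (a) would let us subtract a homogeneous solution and raise the order. Hence $\operatorname{ord}y=\operatorname{ord}z+2$, and $y$ is regular. By (a), $H-E$ has an $N$-dimensional kernel in $\mathcal R$. Now factor $q$.

(c) The leading term of a regular $y$ cannot contain $r^{-\nu_j+2m}e_j$, because $H^my$ would not tend to zero. By the dimension count in (b), the leading terms span exactly the first family in (2).

(d) The holomorphic basis comes from the proof of (a). Let the $y_i$ represent a basis of $J^s$, and choose $q$ with $q(H)y_i=0$. The elements of order $\ge s$ in $\ker(H-E)q(H)$ have a holomorphic basis. Together with the $y_i$ it is linearly independent, and the span contains the regular solutions. Their coefficients are therefore holomorphic. ∎

Applying (b) to $z=q(H)y$ gives a decomposition which we shall use repeatedly:
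$$\mathcal R=(\mathcal R\cap\ker q(H))+\mathcal R^{2\deg q+\mu+1}.\tag{3}$$

We next recall standard facts about large distances [13]. Let $\eta=Z/2k$ and $\omega(k,r)=\exp(ikr-i\eta\ln r)$. For $\operatorname{Im}k>0$, let $Y(k,r)$ be the decaying Jost solution at energy $k^2$. For $\operatorname{Im}k<0$, with $k^2$ not an eigenvalue, let it be a regular matrix solution. In both cases normalize it by
$$\omega^{-1}Y^{[n]}\to(ik)^n\mathbf 1\qquad(r\to\infty).\tag{4}$$
The convergence is locally uniform in $k$. The function $Y$ is holomorphic in $k$, except for bound-state poles in the lower half-plane, and
$$Y(k)^*=Y(-k^*),\qquad W[Y(k),Y(k)]=0,\qquad W[Y(k),Y(-k)]=-2ik.\tag{5}$$

For short-range $V$, expanding a regular basis in Jost solutions gives two more facts.

- Locally in $k$, the difference $\omega^{-1}(Y^{[n]}-Y_c^{[n]})$ decays exponentially, where $Y_c$ is a holomorphic solution for $H_c$ satisfying (4).
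- The lower branch of $Y$ continues holomorphically across $\mathbb R\setminus\{0\}$. There it satisfies $Y(k)=Y(-k)\Sigma(k)$, with $\Sigma$ continuous and unitary.

For $k>0$, put $\theta=kr-\eta\ln2kr$, $\sigma_j=\arg\Gamma(l_j+1+i\eta)$ and $D=\mathrm{diag}(e^{i(l_j\pi/2-\sigma_j)})$. The scattering matrix is defined by the regular solution
$$\psi(k,r)=e^{-i\theta}D-e^{i\theta}D^{-1}S(k)+o(1).\tag{6}$$
It is symmetric and unitary. Its eigenvalues $e^{2i\delta_j}$ define the eigenphase shifts, which are Coulomb-modified if $Z\neq0$.

Finally, for $l_i\ge l_j$ define
$$G_{ij}(k)=\prod_{n=l_j+1}^{l_i}\Big(\frac Z{2n}-ik\Big),\qquad G_{ji}(k)=G_{ij}(-k).$$
The recurrence for $\Gamma$ gives $D_j/D_i=G_{ij}/|G_{ij}|$.

## 3. Eigenphase preserving $d$-fold SUSY transformations

### 3.1. $d$-fold SUSY transformations

Subscripts $0$ and $1$ refer to the initial and transformed problems. A $d$-fold SUSY transformation is a real differential operator
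$$Ly=\sum_{n=0}^dA_n(r)y^{[n]}\tag{7}$$
such that
$$LH_0=H_1L,\qquad L^\dagger L=p(H_0),\qquad LL^\dagger=p(H_1).\tag{8}$$
Here $L^\dagger$ is the formal adjoint, and $p=\sum p_nE^n$ is real and monic of degree $d$. The transformation is *conservative* if $L\mathcal R_0\subset\mathcal R_1$.

For two solutions at the same energy $E$, (8) implies
$$W[Lx,Ly]=p(E)W[x,y].\tag{9}$$
Indeed, let $\zeta$ be a smooth step from $0$ to $1$. The left side equals $-\int(Lx)^T(H_1-E)L(\zeta y)\,dr$. By (8), this is $-p(E)\int x^T(H_0-E)(\zeta y)\,dr$, which is the right side.

We need Green's formula for $p(H_0)$. With $m=\lfloor n/2\rfloor$, put
$$\beta_n(x,y)=\sum_{a<m}W[H_0^ax,H_0^{n-1-a}y]+(n-2m)(H_0^mx)^T(H_0^my)'.$$
This involves only $x^{[0]},\dots,x^{[n-1]}$ in its first argument. For real $y$, differentiation gives
$$y^TH_0^ny+\beta_n(y,y)'=\begin{cases}|H_0^my|^2,&n=2m,\\ |(H_0^my)'|^2+(H_0^my)^TV_0H_0^my,&n=2m+1.\end{cases}\tag{10}$$
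With $\beta=\sum p_n\beta_n$, the Lagrange bracket is
$$[x,y]=\beta(x,y)-\beta(y,x)=\sum_np_n\sum_{a+b=n-1}W[H_0^ax,H_0^by].$$
It satisfies $[x,y]'=(p(H_0)x)^Ty-x^Tp(H_0)y$.

**Lemma 2.** *Let $V_0$ be smooth, real and symmetric on an interval. Let $K$ be a $dN$-dimensional space of smooth vector functions, invariant under $H_0$ and complex conjugation. Assume:*

*(W) no nonzero $y\in K$ has $y^{[0]},\dots,y^{[d-1]}$ all vanishing at one point.*

*For each constant real orthogonal $A_d$, there is a unique operator (7) with kernel $K$. It satisfies $LH_0=H_1L$, where*
$$V_1=A_dV_0A_d^T+2A_{d-1}'A_d^T.\tag{11}$$
*If also $p(H_0)K=0$ and $[K,K]=0$, then $V_1$ is symmetric and (8) holds.*

*Proof.* By (W), the equations $LK=0$ determine real smooth $A_n$. Division with remainder shows that any operator annihilating $K$ has $L$ as a right factor. Thus $LH_0=H_1L$ for some second-order operator $H_1$. Comparing the three highest coefficients gives its form and (11).

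Similarly, $p(H_0)=PL$ for some operator $P$. For $x\in K$, the operator $y\mapsto[x,y]$ annihilates $K$, so it equals $b_xL$ for a differential operator $b_x$. Differentiating gives $(b_xw)'=-x^TPw$ for all $w$. Integrating with compactly supported $w$ gives $P^\dagger x=0$.

Since $P^\dagger$ and $L$ have the same kernel and leading coefficient, $P=L^\dagger$. Then $L^\dagger H_1L=p(H_0)H_0$ is formally symmetric, and hence so is $H_1$. Finally, $LL^\dagger L=p(H_1)L$. ∎

### 3.2. Main theorem

A *rotation symbol* of degree $d\geq1$ is a polynomial $U(k)=\sum_{n=0}^du_n(ik)^n$, with real matrices $u_n$ and $u_d\ne0$, such that
$$D(k)U(k)D(k)^{-1}=\sqrt{p(k^2)}\;Q(k)\qquad(k>0).\tag{12}$$
Here $Q(k)$ is real orthogonal, and $p$ is a monic real polynomial, positive on $[0,\infty)$. It follows that
$$U(-k)^TU(k)=p(k^2)\mathbf 1,\tag{13}$$
so $\deg p=d$ and $u_d$ is orthogonal.

Suppose that $p>0$ on the spectrum of $H_0$. Let $K$ be the space of functions
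$$y_g(r)=\frac1{2\pi i}\oint Y_0(k,r)U(k)^{-1}g(k)\,dk.\tag{14}$$
The contour consists of small circles around the zeros of $p(k^2)$, and $g$ is any vector function holomorphic on the enclosed discs. Let $K_+$ and $K_-$ be the contributions of the upper and lower half-planes. Elements of $K_+$ decay exponentially, and elements of $K_-$ are regular.

A constant left factor in $U$ does not change $K$. When $Z=0$, the factor $U(0)^T/\sqrt{p(0)}$ makes $U(0)$ scalar, at the cost of a constant rotation of the final channels. The normalization in the theorem is therefore no restriction.

**Theorem 1.** *Let $V_0\in\mathcal V$ be short-range, and let $U$ be a rotation symbol with $p>0$ on the spectrum of $H_0$. If $Z=0$, let $U(0)$ commute with $l$. There is a unique $d$-fold SUSY transformation $L$ with kernel $K$ and $A_d=u_d$. It has the following properties.*

**A.** *The potential (11) belongs to $\mathcal V$, with the same $l$ and $Z$. In particular, it is real, symmetric and smooth for all $r>0$.*

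**B.** *It is short-range if and only if $G_{ij}$ divides $U_{ij}$ for all $i,j$. For $Z\ne0$ this always holds. For $Z=0$ it is the threshold law $Q_{ij}(k)=O(k^{|l_i-l_j|})$ as $k\to0$.*

**C.** *The following are equivalent:*

1. *$S_1(k)=Q(k)S_0(k)Q(k)^T$ for all $k>0$;*
2. *$L$ is conservative;*
3. *the natural map $K_-\to J_0^{d+1}$ is onto.*

*We then call $U$ admissible. This is always the case if the smallest singularity index $\mu$ of $V_0$ is at least $d$.*

**D.** *For admissible $U$, the operators $H_0$ and $H_1$ have the same eigenvalues and multiplicities. A normalized bound state $y\sim\omega(i\kappa,r)c$ becomes the normalized state $Ly/\sqrt{p(-\kappa^2)}$, with asymptotic vector $U(i\kappa)c/\sqrt{p(-\kappa^2)}$. The eigenvalues of the new singularity index $\bar\nu$ are determined by*
$$\dim J_1^s=\dim\operatorname{coker}\big(K_-\to J_0^{s+d}\big),\qquad s\ge1,\tag{15}$$
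*and $\operatorname{Tr}\bar\nu=\operatorname{Tr}\nu$.*

*Proof.* We first verify the hypotheses of Lemma 2.

*Invariance.* The space $K$ is invariant under conjugation by (5). Also $H_0y_g=y_{k^2g}$. Since $pU^{-1}$ is a polynomial, $p(H_0)K=0$.

*Dimension.* The function $y_g$ depends only on $g$ modulo $U$ times holomorphic vectors. This quotient has dimension $\deg\det U=dN$. On vector polynomials $g$ of degree $<d$, define
$$X_n(r)g=\frac1{2\pi i}\oint\omega^{-1}Y_0^{[n]}U^{-1}g\,dk.\tag{16}$$
For fixed $r$, these are the quasi-derivatives at $r$ of one element of $K$.

By (4), as $r\to\infty$, $X_ng$ tends to $i^n$ times the coefficient of $k^{-n-1}$ in the expansion of $U^{-1}g$ at infinity. If these limits vanish for all $n<d$, then $g=U\cdot O(k^{-d-1})$, so $g=0$. Hence $(X_n)_{n<d}$ has an invertible limit. It follows that $\dim K=dN$ and $K=K_+\oplus K_-$. By (12), $\det U$ is real and nonzero on the real axis, so $\dim K_\pm=dN/2$.

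*The bracket.* Up to a constant factor, $[y_g,y_h]$ equals
$$\oint\!\!\oint g(k)^TU(k)^{-T}\,\frac{p(k^2)-p(z^2)}{k^2-z^2}\,W[Y_0(k),Y_0(z)]\,U(z)^{-1}h(z)\,dk\,dz.$$
Take the $z$-circles larger than the $k$-circles. The term containing $p(k^2)$ is holomorphic in $k$ and contributes zero.

The other term has poles in $z$ only at $\pm k$. By (5), the residue at $z=k$ vanishes. Since $p(z^2)U(z)^{-1}=U(-z)^T$, the residue at $z=-k$ is a constant times
$$g(k)^TU(k)^{-T}U(k)^Th(-k)=g(k)^Th(-k).$$
Its integral vanishes, so $[K,K]=0$.

*Condition (W).* Suppose it fails at $r_0$ for $y=y_++y_-$, with $y_\pm\in K_\pm$. We may take $y_\pm$ real. Put $z=y_-$ on $(0,r_0)$ and $z=-y_+$ on $(r_0,\infty)$. Then $z^{[0]},\dots,z^{[d-1]}$ are continuous, so $z$ lies in the form domain of $p(H_0)$. By (10), the value of that form is
$$\beta(y_-,y_-)-\beta(y_+,y_+)=-\beta(y_+,y_-)+\beta(y_-,y_+)=[y_-,y_+]=0,\tag{17}$$
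with all terms evaluated at $r_0$. Since $p>0$ on the spectrum, $z=0$. Hence $y=0$.

Lemma 2 now gives $L$ and (8). We have $\sum A_nX_n=0$, while $\sum u_nX_n(\infty)=0$ by Cauchy's theorem. The differential equation and (4) also give $X_n'\to0$. Therefore
$$A_n\to u_n,\qquad A_n'\to0\qquad(r\to\infty).\tag{18}$$

**A.** Only the behaviour at the two ends remains. Infinity is treated in the appendix.

The space $\hat K\subset\ker\hat H_0^d$ is spanned by monomials and is invariant under $\hat H_0$ and conjugation. If $x,y\in K$ have orders $s,s'$, the bracket of $\hat x,\hat y$ for $\hat H_0^d$ is a multiple of $r^{s+s'-2d+1}$. It agrees with $[x,y]=0$ up to higher order, so it vanishes.

The space $\hat K$ also satisfies (W). Split an offending real $y$ into the part $y_-$ of degrees $\ge d$ and the part $y_+$ of degrees $<d$, and define $z$ as above. The boundary terms at $0$ and $\infty$ vanish by homogeneity. Thus (17), applied to $\hat H_0^d$, shows that the density (10) of $z$ with $n=d$ has integral zero. Since $\nu(\nu+1)\ge0$, this forces $z^{[d]}=0$ on both intervals. As $y_\pm$ are Laurent polynomials, $y^{[d]}\equiv0$. Its Cauchy data vanish, so $y=0$.

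Lemma 2 gives an operator $\hat L$ with kernel $\hat K$ and coefficients $a_nr^{n-d}$. It also gives $\hat H_1=-d^2/dr^2+\bar Ar^{-2}$, with $\bar A$ real symmetric.

Choose a basis $y_i$ of $K$, of orders $s_i$, whose leading terms form a basis of $\hat K$. In the system
$$\sum_n(r^{d-n}A_n)\,(r^{n-s_i}y_i^{[n]})=0,$$
the second factors are constants plus $O(r^\varepsilon)$. By (1), applying $r\,d/dr$ to them gives $O(r^\varepsilon)$. The limiting system is invertible by (W) for $\hat K$. Hence
$$r^{d-n}A_n=a_n+O(r^\varepsilon),\qquad V_1=\bar Ar^{-2}+O(r^{\varepsilon-2}).\tag{19}$$

Write $\hat L(r^sv)=r^{s-d}P(s)v$. The polynomial $\det P$ has degree $dN$, and the monomials of $\hat K$ account for all its zeros. These zeros are therefore integers. The corresponding matrix for $\hat L^\dagger$ is $P(d-1-s)^T$. From $\hat H_1^d=\hat L\hat L^\dagger$, all zeros of $\det(\bar A-s(s-1))$ are integers. Thus $\bar A=\bar\nu(\bar\nu+1)$, where $\bar\nu$ has nonnegative integer eigenvalues.

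**B.** By (12), $U_{ij}/G_{ij}$ is real for $k>0$. It is a real rational function of $ik$, so it is even. If $Z\ne0$, its possible poles all lie in one open half-plane, and evenness excludes them. If $Z=0$, its only possible pole is at $0$, and the threshold law says exactly that this pole is absent. The equivalence with exponential decay is proved in the appendix.

**C.** We first note that
$$\operatorname{ord}Ly\ge\operatorname{ord}y-d,\qquad\operatorname{ord}L^\dagger w\ge\operatorname{ord}w-d\tag{20}$$
for $y\in\mathcal G_0$ and $w\in\mathcal G_1$. The first inequality follows from (19). For the second, write $w=Ly$. Then $y\in\mathcal G_0$, and we choose it of maximal order in $y+K$. Thus $\hat y\notin\hat K$, so $\operatorname{ord}y=\operatorname{ord}w+d$. Now use $L^\dagger w=p(H_0)y$.

By (12) and (18), the solution $L\psi_0Q^T/\sqrt p$ has asymptotics (6) with the matrix $QS_0Q^T$. So statement 1 holds exactly when $L$ maps regular solutions of positive energy to regular solutions. In particular, 2 implies 1.

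Assume 1. Apply (3) with a polynomial $q$ having $d$ distinct positive zeros. Together with (20), this gives $Ly=O(r)$ for all $y\in\mathcal R_0$. Applying this to every $H_0^my$ proves 2. In the same way, 3 implies 2.

Assume 2. At each positive energy, $L$ is a bijection between the regular solution spaces, with inverse $L^\dagger/p(E)$. The preceding argument therefore gives $L^\dagger\mathcal R_1\subset\mathcal R_0$.

For $w\in\mathcal R_1$, use Lemma 1(b) to solve $p(H_1)\tilde w=w$. Then $y=L^\dagger\tilde w$ is regular, $Ly=w$, and $\operatorname{ord}y\ge\operatorname{ord}w+d$. Also $K\cap\mathcal R_0=K_-$, since a regular element of $K_+$ lies in the kernel of the positive operator $p(H_0)$. Consequently $L$ induces an isomorphism
$$\mathcal R_0/(K_-+\mathcal R_0^{s+d})\cong J_1^s.$$
This is (15). For $s=1$ it gives 3. Finally, if $\mu\ge d$, then $J_0^{d+1}=0$.

**D.** For large $s$, Lemma 1(c) gives $\dim J^s+\dim J^{s+1}=Ns-\operatorname{Tr}\nu$. Since $\dim K_-=dN/2$, (15) gives equality of the traces.

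Let $p(E)\ne0$. Then $L$ is a bijection between the solution spaces at $E$, and it preserves regularity in both directions. By (18), the matrix taking $(y,y')$ to $(Ly,(Ly)')$ has a limit at infinity, with determinant $p(E)^N$. For solutions, square integrability of $y$ at infinity implies that of $y'$. So the eigenspaces correspond.

Let $p(-\kappa^2)=0$, with $\kappa>0$. Since $LK=0$, the solution $LY_0U^{-1}$ is holomorphic at $k=-i\kappa$. Cauchy's formula shows that its value there is regular and asymptotic to $\omega\mathbf 1$. All nonzero regular solutions therefore grow, and $-\kappa^2$ is not an eigenvalue of $H_1$.

Finally, let $y$ be a real bound state at $E<0$. Take a decaying and a regular solution of $(H_0-E)v=y$, and let $x$ be the first minus the second. Integrating $W[y,v]'=-|y|^2$ gives $\|y\|^2=W[y,x]$. Likewise $\|Ly\|^2=W[Ly,Lx]$, which equals $p(E)\|y\|^2$ by (9). The asymptotic vector follows from (18). ∎

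### 3.3. The converse

**Theorem 2.** *Let $V_0,V_1\in\mathcal V$, with $V_0$ short-range. Let $L$ be a conservative SUSY transformation between them, with $p>0$ on both spectra. Then the coefficients $A_n$ have limits $u_n$ at infinity, and*
$$S_1=TS_0T^T,\qquad T=DUD^{-1}/\sqrt p,\qquad U=\sum u_n(ik)^n,$$
*with $T$ unitary. Assume one of the following:*

*(a) for every $k>0$, the map $S\mapsto TST^T$ preserves the eigenvalues of all symmetric unitary matrices;*

*(b) $S_1$ and $S_0$ have the same eigenphases, and $S_0$ is diagonal with diagonal entries linearly independent over the rational functions of $k$.*

*Then $U$ is an admissible rotation symbol, and $L$ is the transformation of Theorem 1.*

*Proof.* The highest terms of (8) show that $A_d$ is constant. At positive energy, the fundamental matrices of both equations and their inverses are bounded at infinity. Hence $\sum A_{2m}(-E)^m$ and $\sum A_{2m+1}(-E)^m$ are bounded for each $E>0$. So all $A_n$ are bounded.

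For $\operatorname{Im}k>0$, the solution $LY_0$ therefore decays, and it equals $Y_1U(k)$ for some matrix $U(k)$. Dividing by $\omega$ gives $\sum A_n(r)(ik)^n\to U(k)$. Thus the limits $u_n$ exist. Equation (9) gives (13), and applying $L$ to (6) gives $S_1=TS_0T^T$.

In case (a), the choice $S=\mathbf 1$ gives $TT^T=\mathbf 1$. In case (b), the diagonal entries of $T^TT$ are rational in $k$. Equality of the traces of $S_1$ and $S_0$ forces them to be $1$, so the unitary matrix $T^TT$ is $\mathbf 1$. In both cases $T$ is real, and $U$ is a rotation symbol.

Since $L$ is conservative, $LY_0=Y_1U$ also holds in the lower half-plane. As $Y_1$ is holomorphic at the zeros of $p(k^2)$, $L$ annihilates every function (14). So it is the operator constructed above. That construction did not use the normalization of $U(0)$. When $Z=0$, this normalization follows from (A.1) and $V_1\in\mathcal V$. ∎

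### 3.4. Iteration and fitting of the mixing

Call $U$ *strongly admissible* if $p>0$ on the spectrum of $H_0$ and $K_-\to J_0^{d+\mu+1}$ is onto. By (15), this means that $U$ is admissible and that the smallest singularity index does not decrease.

**Lemma 3.** *Let $U_t$, $0\le t\le1$, be a real-analytic family of rotation symbols of fixed degree, with $p_t\ge0$ on $\mathbb R$. Suppose that $U_0=q(k^2)\mathbf 1$, where $q$ has no zero on the spectrum of $H_0$. Then $U_t$ is strongly admissible for all but finitely many $t$.*

*Proof.* The zeros of $p_t$ stay in a compact subset of $\mathbb C\setminus[0,\infty)$, which contains finitely many eigenvalues. Each of these is a zero of $p_t$ for finitely many $t$ only. Discard those values.

Choose one contour in the lower half-plane enclosing the lower zeros of all $p_t(k^2)$. Choose a polynomial $b(k^2)$, vanishing only at eigenvalues, which cancels the poles of $Y_0$ on and inside it. Then $K_-(t)$ is spanned by the functions $\oint Y_0\,b\,U_t^{-1}g\,dk$ with $\deg g<d$. By Lemma 1(d), their images in $J_0^{d+\mu+1}$ are analytic on $[0,1]$.

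At $t=0$, comparison of dimensions gives $K_-=\mathcal R_0\cap\ker q(H_0)$. By (3), the images then span. So some maximal minor is not identically zero, and it has finitely many zeros. ∎

**Theorem 3.** *Let $V_0\in\mathcal V$ be short-range. Let $Q_*:[0,k_{\max}]\to SO(N)$ be continuous with $Q_*(0)=\mathbf 1$. Let $0<k_1<\dots<k_n\le k_{\max}$ and $\delta>0$. There is a conservative SUSY transformation to a short-range potential in $\mathcal V$ with scattering matrix $QS_0Q^T$, where $Q(k)\in SO(N)$ for all $k>0$ and*
$$Q(k_i)=Q_*(k_i)\quad(1\le i\le n),\qquad\sup_{[0,k_{\max}]}\|Q-Q_*\|<\delta.$$
*The bound-state energies and multiplicities are unchanged. If $\nu$ is scalar, then $\bar\nu=\nu$.*

*Proof.* We chain two strongly admissible transformations.

*A supply of symbols.* Let $\mathcal A$ consist of the matrices whose $(i,j)$ entry is $|G_{ij}(k)|$ times a real polynomial in $E=k^2$. This is an algebra, and its traces are polynomials in $E$. By Newton's identities and the Cayley–Hamilton theorem, its determinants are polynomials in $E$, and it is closed under adjugates.

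Let $X=B/q$, where $B\in\mathcal A$ is antisymmetric, $q(E)$ is monic and positive on $[0,\infty)$, and $X$ vanishes at $k=0$ and at infinity. Its Cayley transform is
$$\mathcal C(X)=(1+X)(1-X)^{-1}=\frac{(q+B)\operatorname{adj}(q-B)}{\Delta},\qquad\Delta=\det(q-B).$$
Here $\Delta$ is monic of degree $N\deg q$, and $\Delta\ge q^N$ on $[0,\infty)$. Thus $\Delta D^{-1}\mathcal C(X)D$ is a rotation symbol with $p=\Delta^2$ and $Q=\mathcal C(X)$. It has $Q(0)=\mathbf 1$ and satisfies the divisibility condition of part B. Products of such symbols keep these two properties.

Fix $-c$ below the spectrum. Let $\mathcal X$ be the space of those $X$ for which $q$ is a power of $E+c$. Apply the Weierstrass theorem in the variable $1/(E+c)$. It shows that $\mathcal X$ is uniformly dense among continuous antisymmetric functions vanishing at $0$ and infinity. In particular, evaluation at $k_1,\dots,k_n$ is onto. By choosing a linear right inverse, small prescribed values are attained by a uniformly small $X\in\mathcal X$.

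*Approximation.* Write
$$Q_*(k)=\prod_{j=1}^mQ_*\big((j-1)k/m\big)^{-1}Q_*(jk/m).$$
For large $m$, each factor is close to $\mathbf 1$. It is then the Cayley transform of a continuous antisymmetric function vanishing at $0$. So $Q_*$ is approximated by $\prod\mathcal C(X_j)$ with $X_j\in\mathcal X$.

Lemma 3 applies to the symbols of $\prod\mathcal C(tX_j)$. A suitable $t$ near $1$ gives a strongly admissible symbol whose rotation $\tilde Q$ is as close to $Q_*$ as we wish. The resulting potential is short-range and has the same spectrum. Below, $H$, $Y$, $\Sigma$, $\mathcal R$ and $J$ refer to it.

*Interpolation.* Choose $X=B/q\in\mathcal X$ with $\mathcal C(X(k_i))=Q_*(k_i)\tilde Q(k_i)^{-1}$. We may assume that $\|\tilde Q-Q_*\|<\delta/2$ and $\sup\|X\|\le\min(1/16,\delta/4)$. Put
$$h(E)=\prod_i(E-k_i^2),\qquad X_t=\frac{tB}{(t+h^2)q}\qquad(t>0).$$
Then $X_t(k_i)=X(k_i)$ and $\|\mathcal C(X_t)-\mathbf 1\|\le2\|X\|$. So $Q=\mathcal C(X_t)\tilde Q$ meets both requirements. It remains to show that the symbol $U_t$ of $\mathcal C(X_t)$ is strongly admissible for small $t$.

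These symbols have fixed degree $d=2\deg\Delta_0$ and converge to $\Delta_0(k^2)\mathbf 1$, where $\Delta_0=(h^2q)^N$. For small $t>0$, $\Delta_t$ is positive on the spectrum.

Suppose that surjectivity fails along a sequence $t\to0$. Choose unit functionals $\lambda_t$ on $J^{d+\mu+1}$ annihilating $K_-(t)$, and pass to a subsequence with $\lambda_t\to\lambda_0\ne0$. Define the row vectors
$$x_t(k)=\lambda_t(Y(k)),\qquad\xi_t=x_tU_t^{-1}.$$
By (14), $\xi_t$ has no pole at the lower zeros of $p_t(k^2)$. Passing to the limit on a circle around $-i\sqrt c$ shows that $x_0/\Delta_0$ is holomorphic there.

Now fix $i$. Take small lower half-discs of equal radius about $\pm k_i$, containing no other zero of $\Delta_0(k^2)$. Choose them so that $\|\Sigma(k)-\Sigma(k_i)\|\le1/4$ on the diameter $I$ about $k_i$. On $I$,
$$\xi_t(k)=\xi_t(-k)\,U_t(-k)\Sigma(k)U_t(k)^{-1}.$$
The matrix on the right is unitary and within $1/2$ of $\Sigma(k_i)$. Hence the function
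$$\Phi_t(k)=\xi_t(k)\,\Sigma(k_i)^{-1}\,\xi_t(-k^*)^\dagger,$$
which is holomorphic in the half-disc about $k_i$, satisfies $\operatorname{Re}\Phi_t\ge|x_t|^2/(2\Delta_t^2)$ on $I$.

On the semicircle, $\Phi_t$ stays bounded as $t\to0$. Cauchy's theorem and Fatou's lemma give
$$\int_I|x_0|^2\Delta_0^{-2}\,dk<\infty.$$
So $x_0/\Delta_0$ has no pole at $k_i$ either.

Thus, at $-i\sqrt c$ and at each $k_i$, $\lambda_0$ annihilates the $k$-derivatives of $Y$ of order below the multiplicity of the zero of $\Delta_0$. Their columns are $N\deg\Delta_0$ independent elements of $\mathcal R\cap\ker\Delta_0(H)$, so they span it. By (3), $\lambda_0=0$, a contradiction.

Both steps preserve the eigenvalues and $\operatorname{Tr}\nu$, and neither lowers the smallest singularity index. This gives the last two assertions. ∎

The matrix $Q$ in (12) is an algebraic function of $k$. Equality with a general $Q_*$ on a whole interval is therefore impossible.

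## 4. Examples

**Second order.** Let $Z=0$, and let all $l_j$ have the same parity. For a real antisymmetric orthogonal matrix $\Omega$, take
$$U=(a-k^2)\mathbf 1+b\,\Omega,\qquad p=(E-a)^2+b^2,\qquad b\ne0.$$
Up to a constant rotation, this gives the transformations of [6]. For $N=2$ it gives those of [5], and for $a=0$, $b=\pm2\chi^2$ those of [4].

They are always admissible when $\mu\ge2$, as in the example of [4]. For any short-range $V_0$, Lemma 3 shows that they are admissible at all but finitely many points of the segment from $(-c,0)$ to $(a,b)$. For $N=2$, part B shows that the new potential is short-range exactly when $|l_1-l_2|\le2$.

**An odd number of channels.** Under the same assumptions on $Z$ and $l$, every symbol is even in $k$. If $N$ is odd, $(\det U)^2=p^N$ forces $p$ to be a square. For $d=2$ this means $p=(E+c)^2$. The real matrix $U(i\sqrt c)$ then satisfies $U^TU=0$, so it vanishes and $Q$ is constant. This recovers the obstruction of [6].

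Order four suffices. Let $\Pi$ be the orthogonal projector on any real two-plane. Let $\Omega$ be the quarter turn in that plane, extended by zero. With $e=a-k^2$ and $b\ne0$, put
$$U=(e^2+b^2)(1-\Pi)+(e^2-b^2)\Pi+2eb\,\Omega,\qquad p=(e^2+b^2)^2.$$
The matrix $U/\sqrt p$ rotates the plane by $2\arctan(b/e)$. Such rotations are the simple elements of the rational loop group of $SO(N)$ [14].

For example, take $l=0$ and $V_0=\mathrm{diag}(20\kappa_j^2/\sinh^2\kappa_jr)$. Here $\nu=4\cdot\mathbf 1$, so this symbol is admissible for every $N$, every plane, and all $a$ and $b\ne0$.

**Charged particles.** For $N=2$, any $l$ and $Z$, and real polynomials $a,b$ in $k^2$, take
$$U=\begin{pmatrix}a&-bG_{12}\\ bG_{21}&a\end{pmatrix},\qquad p=a^2+b^2G_{12}G_{21},$$
with $p$ monic and positive on the spectrum. When admissible, this symbol adds $\arctan(b|G_{12}|/a)$ to the mixing angle. For coupled $p$ and $f$ waves, $|G_{12}|^2=(k^2+Z^2/16)(k^2+Z^2/36)$.

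**A non-admissible case.** Let $N=2$, $Z=0$, $l=0$, and take the symbol of [4],
$$U=\begin{pmatrix}-k^2&-2\chi^2\\2\chi^2&-k^2\end{pmatrix}.$$
For $\nu=0$, condition 3 says that the regular factorization solution $y$ has a derivative $y'(0)$ which is not a complex multiple of a real vector. This can fail.

**Proposition 1.** *For every $\chi>0$, there are arbitrarily large $a$ such that, for $V_0=\mathrm{diag}(0,a^2e^{-2r})$, no potential in $\mathcal V$ has scattering matrix $QS_0Q^T$.*

*Proof.* We have $S_0=F(-k)F(k)^{-1}$, with Jost matrix $F=\mathrm{diag}(1,F_2)$ and
$$F_2(k)=\Gamma(1-ik)(a/2)^{ik}I_{-ik}(a).$$
Since $V_0\ge0$, the inverse $F^{-1}$ is holomorphic and bounded in the closed upper half-plane.

Put $k_*=\chi(1+i)$. As $a\to\infty$, $I_{-ik_*}(a)\sim e^a/\sqrt{2\pi a}$. Hence
$$\arg F_2(k_*)=\chi\ln a+\text{const}+o(1).$$
So $F_2(k_*)$ is purely imaginary for arbitrarily large $a$. For such $a$, the vector $x=(1,-iF_2(k_*))^T$ is real. Put
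$$\xi(k)=\frac{U(k)F(k)^{-1}x}{k^4+4\chi^4}.$$
The numerator vanishes at $k_*$ and, by conjugation, at $-k_*^*$. Thus $\xi$ is holomorphic and $O(k^{-2})$ in the closed upper half-plane. For real $k$, the matrix $S=QS_0Q^T$ satisfies $S(k)\xi(-k)=\xi(k)$.

Suppose that $V\in\mathcal V$ has scattering matrix $S$. Let $f$ be its Jost solution, so that $\psi=f(-k)-f(k)S$. For each $r>0$, $e^{-ikr}f(k,r)$ is bounded and continuous in the closed upper half-plane, and holomorphic inside. By Jordan's lemma,
$$\int_0^R\psi(k,r)\,k\,\xi(-k)\,dk=-\int_{-R}^Rk\,f(k,r)\xi(k)\,dk\to0\qquad(R\to\infty).$$
On the other hand, the orthogonality relation of scattering states [13] says that $g\mapsto(2\pi)^{-1/2}\int_0^\infty\psi g\,dk$ is an $L^2$ isometry. Since $k\xi(-k)$ is a nonzero $L^2$ function, this is a contradiction. ∎

In particular, part C of Theorem 1 in [4] fails for these exceptional parameters.

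## 5. Conclusion

Eigenphase preserving SUSY transformations exist for any number of equal-threshold channels and any partial waves, with or without a Coulomb term. In the sense of Theorem 2, they are exactly the transformations attached to admissible rotation symbols. Once the eigenphases have been fitted channel by channel, any finite set of mixing data at positive energies can be reproduced exactly by a short-range potential with the same bound-state energies.

The new singularity index $\bar\nu$ need not be diagonal in the channel basis, although Theorem 3 preserves a scalar index. That theorem also gives no bound on the order needed for a given accuracy. Such a bound, and the case of different thresholds, are not addressed here.

## Appendix. Behaviour at large distances

We complete parts A and B of Theorem 1. Both use the following observation. Suppose that $C_n(r)$ and $C_n'(r)$ are bounded, that $C_d=u_d$, and that $\sum C_nX_n$ and its derivative decay exponentially. Since $(X_n)_{n<d}$ has an invertible limit, $A_n-C_n$ and its derivative also decay exponentially. By (11), $V_1$ then differs by an exponentially small term from
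$$\tilde V=u_dV_cu_d^T+2C_{d-1}'u_d^T.$$

*Divisibility implies short range.* Let $U_{ij}=m_{ij}(k^2)G_{ij}(k)$, with polynomials $m_{ij}$. The Coulomb ladder operators [15]
$$b_n=-\frac d{dr}+\frac nr+\frac Z{2n}$$
intertwine the scalar Hamiltonians $h_n=-d^2/dr^2+Z/r+n(n+1)/r^2$, by $b_nh_{n-1}=h_nb_n$. Define $L_c$ by
$$(L_c)_{ij}=\begin{cases}b_{l_i}\cdots b_{l_j+1}\,m_{ij}(h_{l_j}),&l_i\ge l_j,\\ b^\dagger_{l_i+1}\cdots b^\dagger_{l_j}\,m_{ij}(h_{l_j}),&l_i<l_j.\end{cases}$$
This operator commutes with $H_c$. Write it in the form (7), using the quasi-derivatives of $H_c$. Its coefficients $C_n$ are polynomials in $1/r$ with limits $u_n$, and $C_d=u_d$.

The solutions $L_cY_c$ and $Y_cU$ have the same leading asymptotics. Their difference, divided by $\omega$, therefore decays exponentially together with its derivative. Since $\oint\omega^{-1}Y_cg\,dk=0$, the observation applies. Commutation gives $\tilde V=V_c$, so $V_1$ is short-range. This settles the case $Z\ne0$.

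*The general case $Z=0$.* Take for $Y_c$ the Riccati–Hankel solution. Then $e^{-ikr}Y_c^{[n]}$ is a polynomial in $1/r$, beginning with $(ik)^n(1+i\Lambda/2kr)$.

Replace $Y_0$ by $Y_c$ in (14) and (16). For large $r$, the first part of Lemma 2 gives an operator $L_c$ with rational coefficients $C_n\to u_n$. It intertwines $H_c$ with the Hamiltonian of the rational potential $\tilde V=\tilde\Lambda r^{-2}+O(r^{-3})$. The observation applies again.

By the Schrödinger equation, the coefficient of $1/r$ in $e^{-ikr}L_cY_cU^{-1}$ is $i\tilde\Lambda/2k$. Direct expansion gives it as $(iU\Lambda/2k+\text{polynomial})U^{-1}$. Comparing residues at $k=0$, we find
$$\tilde\Lambda=U(0)\Lambda U(0)^{-1}.\tag{A.1}$$
With the normalization of Theorem 1, $\tilde\Lambda=\Lambda$. This completes part A.

*Short range implies divisibility.* If $V_1$ is short-range, the rational function $\tilde V-V_c$ decays exponentially, so it vanishes. Then $L_c$ commutes with $H_c$.

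Put $M=DUD^{-1}=\sqrt p\,Q$, and let $\mathcal F$ be the diagonal matrix of regular Riccati–Bessel functions of $kr$. Comparison at infinity gives $L_c\mathcal F=\mathcal FM$ for $k>0$. Fix a large $r$ and let $k\to0$. Column $j$ on the left is $O(k^{l_j+1})$, while $\mathcal F_{ii}$ has exact order $k^{l_i+1}$. Thus $k^lMk^{-l}$ is bounded.

Its determinant has a nonzero limit, so its inverse $k^lM^Tk^{-l}/p$ is bounded too. Together these bounds give $M_{ij}=O(k^{|l_i-l_j|})$. This completes part B. ∎
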